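\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\title{A short proof of asymptotic stability of ground states in the 2D nonlinear Schr\"odinger equation, down to the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kirr and Zarnescu proved that small solutions of the two dimensional nonlinear Schr\"odinger equation with a trapping potential split into a convergent ground state and a decaying remainder, even for some $L^2$ subcritical nonlinearities. We give a short proof of their theorem that does not use the propagator of the time dependent linearization. Instead, two applications of the Marcinkiewicz theorem show that small localized source terms do not affect the $L^{p'}\to L^p$ decay estimate, and the nonlinear problem reduces to a bootstrap in a single norm. The same argument removes the logarithms from their estimates and lowers the admissible power of the nonlinearity from above $5/2$ to above $1+\sqrt2$.
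\end{abstract}

\section{Introduction}

We are concerned with small solutions of the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_tu=(-\Delta+V(x))u+g(u),\qquad u(0)=u_0,\qquad t\in\R,\ x\in\R^2 .
\end{equation}
Here $g:\R\to\R$ is an odd $C^2$ function with
\begin{equation}\label{eq:g}
g'(0)=0,\qquad |g''(s)|\le C(|s|^{\alpha_1}+|s|^{\alpha_2}),\qquad 0<\alpha_1\le\alpha_2<\infty,
\end{equation}
and it acts on complex numbers by the rule $g(e^{i\theta}s)=e^{i\theta}g(s)$.

A negative eigenvalue of $H=-\Delta+V$ gives rise to a family of small, localized, time periodic solutions of \eqref{eq:nls}, the ground states. The study of their asymptotic stability began with Soffer and Weinstein \cite{sw} and was continued by Pillet and Wayne \cite{pw}. Data in the energy space, for which there are no decay rates, were treated by Gustafson, Nakanishi and Tsai \cite{gnt} in dimension three, and by Mizumachi \cite{miz} in dimension two for cubic and higher powers. Decay rates in dimension two are due to Kirr and Zarnescu, first for the cubic equation \cite{kz1} and then for all $\alpha_1>1/2$ \cite{kz2}. A three dimensional counterpart is in \cite{km}.

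Our purpose is to give a simpler proof of the main theorem of \cite{kz2}. That theorem is restated as Corollary \ref{co:kz} and follows from the stronger Theorem \ref{th:main}. The only earlier proof we know is the original one. It constructs the propagator of the equation linearized at the moving ground state and establishes a series of weighted and unweighted bounds for it, most of which rest on \cite[Section 4]{kz1}. It then runs a contraction argument in one of two Banach spaces, depending on the exponents. The reason for introducing the propagator is explained in \cite[Section 3]{kz1}: if the term linear in the radiation is left on the right hand side of Duhamel's formula, the usual estimates lose a power of $t$.

We show that there is in fact no loss. For $2<p<\infty$ and $f\in L^{p'}$, let $Mf(t)=\|\jx^{-2}e^{-itH}P_cf\|_2$. The effect of a localized linear term is measured by the convolution $M\phi*Mf$, where $f$ is the datum and $\phi\in L^{p'}$ is a test function. The pointwise bound $Mf(t)\lesssim t^{-\beta}$, $\beta=1-2/p$, gives only $t^{1-2\beta}$ for this convolution. However, one also has
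$$Mf\in L^{p'}(0,\infty)\qquad\text{and}\qquad t^{\beta}Mf\in L^p(0,\infty),$$
and then H\"older's inequality gives $t^{-\beta}$. Thus every term that involves the ground state, whether linear or not, can be discarded at once (Theorem \ref{th:lin}). What remains is Strauss's argument \cite{str} for the equation without potential.

The other ingredients are known. The decomposition of the solution and the modulation equation follow \cite{gnt,kz2}, and we include their proofs. The cutoff comparing the radiation with the ground state comes from \cite{kz2}. Kato smoothing \cite{kato} was applied to this problem in \cite{miz,kz2}, and \cite{kz2} already interpolates the resulting $L^2$ bound for the propagator. Passing from local to global decay through Duhamel's formula is in the spirit of an argument of Ginibre, see \cite{sch2}. The two interpolations in Lemma \ref{le:M} imitate the classical proof of the Hardy--Littlewood--Paley inequalities \cite[Chapter XII]{zyg}. Apart from textbook material, we quote only the two estimates \eqref{eq:schlag} and \eqref{eq:eg} for the group $e^{-itH}$. The proof in \cite{kz2} also starts from \eqref{eq:schlag} and from the consequence \eqref{eq:local} of \eqref{eq:eg}. No result of \cite{kz1,kz2,km} is used.

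\bigskip
\noindent{\bf Notations:} $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, $1/p+1/p'=1$, and $\beta_p=1-2/p$;

$\jx=(1+|x|^2)^{1/2}$, $L^2_\sigma=\jx^{-\sigma}L^2$, and $w=\jx^{-2}$, so that $w\in L^2\cap L^\infty$;

$\langle f,h\rangle=\int\bar fh\,dx$ and $(f,h)=\Re\langle f,h\rangle$;

$P_c$ is the projection onto the continuous spectral subspace of $H=-\Delta+V$;

derivatives of functions on $\C$ are taken in the real sense;

$A\lesssim B$ means $A\le CB$, where $C$ depends only on $V$, $g$ and the exponents involved.

\section{Preliminaries. The manifold of ground states.}\label{se:prelim}

The hypotheses on the real valued potential are those of \cite{kz2}.

\medskip\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] $|V(x)|\le C\jx^{-\rho}$ for some $\rho>3$.
\item[(ii)] Zero is a regular point of the spectrum of $H$, in the sense of \cite[Definition 7]{sch}.
\item[(iii)] $H$ has a single negative eigenvalue $E_0$.
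\end{itemize}
The eigenvalue $E_0$ is simple, and its positive normalized eigenfunction $\psi_0$ decays exponentially. The rest of the spectrum is absolutely continuous (see \cite{sch}), so $P_cf=f-\langle\psi_0,f\rangle\psi_0$.

We first note that an odd $C^2$ function $f$ of a real variable, possibly Banach space valued, remains $C^2$ when extended by $f(e^{i\theta}s)=e^{i\theta}f(s)$. Indeed, after subtracting the linear part we have $f(0)=f'(0)=f''(0)=0$, and differentiating $f(|z|)z/|z|$ gives $|D^kf(z)|\lesssim|z|^{2-k}\sup_{|s|\le|z|}|f''(s)|=o(|z|^{2-k})$ for $k\le2$. In particular $g\in C^2(\C)$ and
\begin{equation}\label{eq:Dg}
|D^kg(z)|\lesssim|z|^{2-k}\left(|z|^{\alpha_1}+|z|^{\alpha_2}\right),\qquad k=0,1,2.
\end{equation}

\begin{proposition}\label{pr:cm}
There are $\gamma,\delta>0$, a $C^2$ map $Q$ from $\{a\in\C:|a|<\delta\}$ to $X=e^{-\gamma\jx}H^2$, and an even real $C^1$ function $E$ with $E(0)=E_0$, such that
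\begin{equation}\label{eq:ev}
HQ(a)+g(Q(a))=E(|a|)Q(a),\qquad\langle\psi_0,Q(a)\rangle=a,\qquad Q(e^{i\theta}a)=e^{i\theta}Q(a).
\end{equation}
Moreover $Q(a)$ is real for real $a$, and $DQ(0)[z]=z\psi_0$.
\end{proposition}

\noindent{\bf Proof:} We start with real valued functions. Since $E_0$ is simple and isolated, the operator
$$A:\ (f,\mu)\mapsto\big((H-E_0)f-\mu\psi_0,\ \langle\psi_0,f\rangle\big)$$
is an isomorphism from $H^2\times\R$ to $L^2\times\R$. Conjugation by $e^{\gamma\jx}$ changes it by $O(\gamma)$ in norm. So for small $\gamma$ it is also an isomorphism from $X\times\R$ to $Z=e^{-\gamma\jx}L^2\times\R$, and $\psi_0\in X$.

The function $n(s)=g(s)/s=\int_0^1g'(\tau s)d\tau$ is even and $C^1$, with $n(0)=0$. We look for $Q(s)=s\phi$ with
$$(H-E)\phi+n(s\phi)\phi=0,\qquad\langle\psi_0,\phi\rangle=1.$$
As $X\subset L^\infty$, the left hand sides define a $C^1$ map $\R\times X\times\R\to Z$. Its derivative in $(\phi,E)$ at $(s,\phi,E)=(0,\psi_0,E_0)$ is $A$. The implicit function theorem gives a locally unique, hence even, $C^1$ solution $(\phi(s),E(s))$. Differentiating \eqref{eq:ev} along the real axis shows that $(f,\mu)=(Q'(s),sE'(s))$ solves
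$$\big(H-E(s)+g'(Q(s))\big)f-\mu\phi(s)=0,\qquad\langle\psi_0,f\rangle=1.$$
The operator in this linear system is $C^1$ in $s$ and equals $A$ at $s=0$, so $Q'$ is $C^1$ near $0$. Thus $Q(s)$ is odd and $C^2$, and we extend it to complex $a$ as above. $\Box$

\medskip
The local uniqueness holds for $\gamma=0$ as well, so $Q(a)$ is the ground state written $\psi_E=a\psi_0+h(a)$ in \cite{kz2}. Put $Q_j=\partial Q/\partial a_j$, where $a=a_1+ia_2$. After decreasing $\delta$ we have, pointwise in $x$,
\begin{equation}\label{eq:Q}
|Q(a)|+|Q_j(a)-Q_j(0)|\lesssim|a|w^2,\qquad|Q_j(a)|\lesssim w^2.
\end{equation}
The linearized operator and the space of radiative directions at $Q(a)$ are
$$L_a=H-E(|a|)+Dg(Q(a)),\qquad{\cal H}_a=\{\eta\in H^{-1}:\ (i\eta,Q_j(a))=0,\ j=1,2\}.$$
The symmetry in \eqref{eq:ev} implies $e^{i\theta}{\cal H}_a={\cal H}_{e^{i\theta}a}$.

\begin{lemma}\label{le:dec}
Each sufficiently small $u\in H^{-1}$ has a unique decomposition $u=Q(a)+\eta$ with $a$ small and $\eta\in{\cal H}_a$. The map $u\mapsto a$ is $C^1$ and $|a|\lesssim\|u\|_{H^{-1}}$. For $\eta\in{\cal H}_a\cap H^1$,
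\begin{equation}\label{eq:orth}
(L_a\eta,Q_j(a))=0\qquad\text{and}\qquad|\langle\psi_0,\eta\rangle|\lesssim|a|\,\|w\eta\|_2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The $C^1$ functions
\begin{equation}\label{eq:Phi}
\Phi_j(a,u)=\big(i(u-Q(a)),Q_j(a)\big),\qquad j=1,2,
\end{equation}
vanish at $(0,0)$. Since $Q_1(0)=\psi_0$ and $Q_2(0)=i\psi_0$, the matrix $\partial_a\Phi(0,0)$ is a rotation by a right angle. The implicit function theorem gives the decomposition.

Next, $L_a$ is symmetric for $(\cdot,\cdot)$, because $g$ is the gradient of ${\cal G}(z)=\int_0^{|z|}g(s)ds$. Differentiating \eqref{eq:ev} shows that $L_aQ_j$ is a real multiple of $Q$ and that $iQ=DQ(a)[ia]$. Hence $(L_a\eta,Q_j)$ is a multiple of $(\eta,Q)=(i\eta,DQ(a)[ia])=0$. Finally, up to sign, the real and imaginary parts of $\langle\psi_0,\eta\rangle$ are the numbers $(i\eta,Q_j(0))=(i\eta,Q_j(0)-Q_j(a))$, and \eqref{eq:Q} applies. $\Box$

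\section{The Main Result}\label{se:main}

\begin{theorem}\label{th:main}
Assume (H1) and \eqref{eq:g} with $\alpha_1>\sqrt2-1$, and put $r=3+\alpha_1$. There is $\eps_*>0$ such that, whenever
$$\eps:=\max\{\|u_0\|_{H^1},\|u_0\|_{r'}\}\le\eps_*,$$
problem \eqref{eq:nls} is globally well posed in $H^1$ and its solution has the form
$$u(t)=Q(a(t))+\eta(t),\qquad a\in C^1(\R,\C),\qquad\eta(t)\in{\cal H}_{a(t)},$$
with the following properties.
\begin{itemize}
\item[(a)] There are ground states $Q(a_\pm)$, with $E_\pm=E(|a_\pm|)$, and a function $\theta\in C^1(\R,\R)$ tending to $0$ as $|t|\to\infty$, such that for every $\sigma\in\R$
$$\lim_{t\to\pm\infty}\big\|Q(a(t))-e^{-it(E_\pm-\theta(t))}Q(a_\pm)\big\|_{H^2\cap L^2_\sigma}=0.$$
\item[(b)] If $2\le p<\infty$ and $u_0\in L^{p'}$, then
$$\|\eta(t)\|_p\le C_p\,(\eps+\|u_0\|_{p'})\,(1+|t|)^{-\min\{1-2/p,\ \alpha_1\}},$$
with an extra factor $\log(2+|t|)$ in the single case $1-2/p=\alpha_1$.
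\end{itemize}
\end{theorem}

Before proving this, we check that it contains the theorem of Kirr and Zarnescu.

\begin{corollary}[{\cite[Theorem 3.1]{kz2}}]\label{co:kz}
Assume (H1) and \eqref{eq:g} with $\alpha_1>1/2$, and let $4+2\alpha_2<q_0<\infty$. There is $\eps_0>0$ such that global well posedness, the decomposition and (a) hold whenever $\max\{\|u_0\|_{H^1},\|u_0\|_{q_0'}\}\le\eps_0$. Furthermore, let
$$p_0>\max\Big\{\frac2{\alpha_1-1/2},\ \frac{(4+2\alpha_2)(q_0-2)}{q_0-(4+2\alpha_2)}\Big\},\qquad p_2=\frac{p_0q_0}{p_0+q_0-2},$$
and put $p_1=2/(1-\alpha_1+2/p_0)$ if $\alpha_1<1$, and $p_1=\infty$ otherwise. Then for $2\le p\le p_2$
$$\|\eta(t)\|_p\le C(p_0)\,\eps_0\,\frac{\log^{b/(1-2/p_0)}(2+|t|)}{(1+|t|)^{b}},\qquad
b=\begin{cases}1-2/p&\text{if }p\le p_1,\\ \alpha_1-2/p_0&\text{if }p>p_1.\end{cases}$$
\end{corollary}

\noindent{\bf Proof:} We obtain the bound without the logarithm. Take $\eps_0=\eps_*$. By interpolation $\|u_0\|_{p'}\le\eps_0$ for $2\le p\le q_0$, and this range contains $r$ and $p_2$. For $\bar p=\min\{p_1,p_2\}$ we have $\beta_{\bar p}<\alpha_1$, so interpolating (b) between $2$ and $\bar p$ settles the case $p\le p_1$. If $p_1<p_2$, then both $\beta_{p_2}$ and $\alpha_1$ are strictly larger than $\beta_{p_1}=\alpha_1-2/p_0$. So (b) gives $\|\eta(t)\|_p\lesssim\eps_0(1+|t|)^{-\beta_{p_1}}$ at $p=p_1$ and at $p=p_2$, and hence uniformly in between. $\Box$

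\bigskip
\noindent{\bf Proof of Theorem \ref{th:main}.} The potential is bounded and $Dg$ grows polynomially. Therefore \eqref{eq:nls} has a unique maximal solution, continuous in $H^1$ and $C^1$ in $H^{-1}$. It depends continuously on $u_0$, exists as long as its $H^1$ norm stays bounded, and conserves $\|u\|_2$ and the energy $\int|\nabla u|^2+V|u|^2+2{\cal G}(u)$, see \cite[Corollary 4.3.3]{caz}. The conservation laws and the Sobolev inequality give
$$\|u(t)\|_{H^1}^2\lesssim\eps^2+\|u(t)\|_{H^1}^{3+\alpha_1}+\|u(t)\|_{H^1}^{3+\alpha_2}.$$
By continuity, for small $\eps$ the solution is global and $\|u(t)\|_{H^1}\lesssim\eps$. Lemma \ref{le:dec} now provides the decomposition, with $a\in C^1$ and
\begin{equation}\label{eq:small}
|a(t)|+\|\eta(t)\|_{H^1}\lesssim\eps,\qquad\text{hence}\qquad\|\eta(t)\|_p\lesssim\eps\quad(2\le p<\infty).
\end{equation}
In view of the symmetry $u(t)\mapsto\bar u(-t)$, we consider only $t\ge0$.

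\medskip\noindent{\it The equation for $a$.} Let $\Theta(t)=\int_0^tE(|a(s)|)ds$, and let $\tilde u,\tilde a,\tilde\eta$ be $u,a,\eta$ multiplied by $e^{i\Theta}$. Then $\tilde u=Q(\tilde a)+\tilde\eta$ with $\tilde\eta\in{\cal H}_{\tilde a}$. By \eqref{eq:ev}, \eqref{eq:Dg} and Taylor's formula,
$$i\partial_t\tilde u=(H-E(|a|))\tilde u+g(\tilde u)=L_{\tilde a}\tilde\eta+R,\qquad|R|\lesssim(1+|\eta|^{1+\alpha_2})|\eta|^2.$$
Differentiate the identity $\Phi_j(\tilde a,\tilde u)=0$, with $\Phi_j$ as in \eqref{eq:Phi}. By \eqref{eq:orth} the linear term drops out:
$$\partial_a\Phi_j(\tilde a,\tilde u)[\tilde a']=-(i\partial_t\tilde u,Q_j(\tilde a))=-(R,Q_j(\tilde a)).$$
The matrix $\partial_a\Phi$ has bounded inverse near $(0,0)$. So \eqref{eq:Q}, H\"older's inequality and \eqref{eq:small} yield
\begin{equation}\label{eq:mod}
|\tilde a'|\lesssim\|w\eta\|_2\,\|\eta\|_r\,\big\|w(1+|\eta|^{1+\alpha_2})\big\|_{2r/(r-2)}\lesssim\|w\eta\|_2\,\|\eta\|_r .
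\end{equation}

\medskip\noindent{\it The equation for $\eta$.} Insert $u=e^{-i\Theta}Q(\tilde a)+\eta$ in \eqref{eq:nls}. With $N=g(Q(a)+\eta)-g(Q(a))$ we get
$$i\partial_t\eta=H\eta+F+G,\qquad F=N{\bf1}_{\{|\eta|\le|Q(a)|\}}-ie^{-i\Theta}DQ(\tilde a)[\tilde a'],\qquad G=N{\bf1}_{\{|\eta|>|Q(a)|\}}.$$
By \eqref{eq:Dg} and \eqref{eq:Q}, $|F|\lesssim w^2(\eps|\eta|+|\tilde a'|)$. Together with \eqref{eq:orth}, \eqref{eq:small} and \eqref{eq:mod}, this gives
\begin{equation}\label{eq:F}
\|w^{-1}F\|_2+|\langle\psi_0,\eta\rangle|\lesssim\eps\|w\eta\|_2 .
\end{equation}
Also $|G|\lesssim|\eta|^{2+\alpha_1}+|\eta|^{2+\alpha_2}$. The higher power is controlled by the lower one through \eqref{eq:small} and the two dimensional Gagliardo--Nirenberg inequality $\|f\|_\ell^\ell\lesssim\|f\|_q^q\|\nabla f\|_2^{\ell-q}$, $2\le q\le\ell<\infty$. Taking $q=(2+\alpha_1)p'$ and $\ell=(2+\alpha_2)p'$, we find
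\begin{equation}\label{eq:G}
\|G\|_{p'}\lesssim\|\eta\|_{mp'}^m,\qquad m=2+\alpha_1,\quad 2\le p<\infty.
\end{equation}
For $\eps_*$ small, independently of $p$, \eqref{eq:F} allows us to apply Theorem \ref{th:lin} of the next section. Since $\|\eta(0)\|_{p'}\lesssim\eps+\|u_0\|_{p'}$, we obtain
\begin{equation}\label{eq:strauss}
\|\eta(t)\|_p\lesssim t^{-\beta_p}(\eps+\|u_0\|_{p'})+\int_0^t(t-s)^{-\beta_p}\|\eta(s)\|_{mp'}^m\,ds,\qquad 2<p<\infty .
\end{equation}

\medskip\noindent{\it Decay.} Splitting the integral at $t/2$ shows that, for $f\ge0$ and $0\le\beta<1$,
\begin{equation}\label{eq:conv}
\int_0^t(t-s)^{-\beta}f(s)\,ds\lesssim t^{-\beta}\Big(\int_0^tf(s)\,ds+\sup_{0<s<t}sf(s)\Big).
\end{equation}
When $f$ is decreasing, the supremum is at most the integral and can be omitted.

Take first $p=r=m+1$, for which $mr'=r$. The hypothesis $m>1+\sqrt2$ says exactly that $m\beta_r=m(m-1)/(m+1)>1$. Let $S(T)=\sup_{0\le t\le T}(1+t)^{\beta_r}\|\eta(t)\|_r$. Using \eqref{eq:small} for $t\le1$, and \eqref{eq:strauss} and \eqref{eq:conv} for $t\ge1$, we get $S(T)\lesssim\eps+S(T)^m$. As $S$ is continuous and $S(0)\lesssim\eps$, it follows for small $\eps_*$ that $S(T)\lesssim\eps$ for all $T$. Interpolation with the $L^2$ bound gives
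\begin{equation}\label{eq:low}
\|\eta(t)\|_p\lesssim\eps(1+t)^{-\beta_p},\qquad2\le p\le r.
\end{equation}
If $p>r$, then $2<mp'<r$, so \eqref{eq:low} bounds the integrand in \eqref{eq:strauss}. Since $m\beta_{mp'}=1+\alpha_1-\beta_p$, we deduce from \eqref{eq:conv} that
$$\|\eta(t)\|_p\lesssim t^{-\beta_p}\Big(\eps+\|u_0\|_{p'}+\eps^m\int_0^t(1+s)^{\beta_p-\alpha_1-1}ds\Big).$$
This proves (b) for $t\ge1$, and \eqref{eq:small} covers $t\le1$.

\medskip\noindent{\it Convergence.} By \eqref{eq:G}, \eqref{eq:low} and $m\beta_r>1$, the function $\|G(t)\|_{r'}$ is integrable. Hence $\|w\eta(t)\|_2\in L^{r'}(0,\infty)$, by \eqref{eq:lin2} in Theorem \ref{th:lin}. Also $\|\eta(t)\|_r\in L^r(0,\infty)$, because $r\beta_r=1+\alpha_1>1$. By \eqref{eq:mod}, $\tilde a'$ is integrable, so $\tilde a(t)$ has a limit $a_+$ as $t\to+\infty$, and likewise a limit $a_-$ as $t\to-\infty$. Consequently
$$Q(a(t))-e^{-i\Theta(t)}Q(a_\pm)=e^{-i\Theta(t)}\big(Q(\tilde a(t))-Q(a_\pm)\big)\to0\quad\text{in }X\subset H^2\cap L^2_\sigma,$$
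and $\Theta(t)/t\to E_\pm$. To obtain (a), set $\theta(t)=E_\pm-\Theta(t)/t$ for $\pm t\ge1$ and extend $\theta$ to a $C^1$ function on $\R$. $\Box$

\section{Linear Estimates}\label{se:lin}

Write $U(t)=e^{-itH}P_c$. Under (H1)(i) and (ii), Schlag \cite[Theorem 1]{sch} proved
\begin{equation}\label{eq:schlag}
\|U(t)f\|_\infty\lesssim|t|^{-1}\|f\|_1 ,
\end{equation}
which by interpolation gives $\|U(t)f\|_p\lesssim|t|^{-\beta_p}\|f\|_{p'}$ for $p\ge2$. Under the same hypotheses, Erdo\u gan and Green \cite[Theorem 1.1]{eg}, sharpening a result of Murata \cite{mur}, proved
\begin{equation}\label{eq:eg}
\|\lambda^{-1}U(t)f\|_\infty\lesssim\frac{\|\lambda f\|_1}{|t|\log^2|t|},\qquad|t|>2,\quad\lambda(x)=\log^2(2+|x|).
\end{equation}
Since $\lambda w\in L^2$ and $U(t)$ is a contraction on $L^2$, it follows that
\begin{equation}\label{eq:local}
\|wU(t)w\|_{L^2\to L^2}\le k(t):=\frac{C}{(1+|t|)\log^2(2+|t|)},\qquad t\in\R.
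\end{equation}
We need only that $k$ is integrable and $tk(t)$ is bounded. For functions on $(0,\infty)$ we write $(f*h)(t)=\int_0^tf(t-s)h(s)ds$. For $f\in L^1+L^2$ we define
$$Mf(t)=\|wU(t)f\|_2,\qquad t>0.$$

\begin{lemma}\label{le:M}
Let $2<p<\infty$ and $\beta=\beta_p$. For all $f,\phi\in L^{p'}$,
\begin{gather}
\|Mf\|_{L^{p'}(0,\infty)}+\|t^\beta Mf\|_{L^p(0,\infty)}\lesssim\|f\|_{p'},\label{eq:M1}\\
(M\phi*Mf)(t)\lesssim t^{-\beta}\|\phi\|_{p'}\|f\|_{p'}.\label{eq:M2}
\end{gather}
\end{lemma}

\noindent{\bf Proof:} The operator $M$ is sublinear and satisfies
$$Mf(t)\lesssim t^{-1}\|f\|_1,\qquad\|Mf\|_{L^2(0,\infty)}\lesssim\|f\|_2.$$
The first bound follows from \eqref{eq:schlag} and $w\in L^2$. The second is Kato's smoothing estimate. It is dual to the following consequence of \eqref{eq:local} and Young's inequality:
$$\Big\|\int U(-t)w\,h(t)\,dt\Big\|_2^2\le\iint k(t-s)\|h(t)\|_2\|h(s)\|_2\,ds\,dt\lesssim\int\|h(t)\|_2^2\,dt.$$

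We apply the Marcinkiewicz interpolation theorem \cite[Theorem 6.28]{fol} twice. For the measure $dt$, the operator $M$ is of weak type $(1,1)$ and of type $(2,2)$, so it maps $L^{p'}$ to $L^{p'}(dt)$. For the measure $t^{-2}dt$, the operator $f\mapsto tMf(t)$ is of types $(1,\infty)$ and $(2,2)$, so it maps $L^{p'}$ to $L^p(t^{-2}dt)$. As $p\beta=p-2$, this proves \eqref{eq:M1}.

Finally, $t^\beta\le(t-s)^\beta+s^\beta$ for $0<s<t$. By H\"older's inequality,
$$t^\beta(M\phi*Mf)(t)\le\|s^\beta M\phi\|_{L^p}\|Mf\|_{L^{p'}}+\|M\phi\|_{L^{p'}}\|s^\beta Mf\|_{L^p},$$
and \eqref{eq:M2} follows from \eqref{eq:M1}. $\Box$

\medskip
In the next theorem only the size of $F$ matters. It need not depend linearly on $\eta$.

\begin{theorem}\label{th:lin}
Assume (H1). There is $\kappa>0$, depending only on $V$, with the following property. Let $2<p<\infty$, and let $\eta\in C([0,\infty),L^2)$ solve $i\partial_t\eta=H\eta+F+G$ in Duhamel form, where $\eta(0)\in L^{p'}$, $F\in L^\infty_{loc}([0,\infty),L^2)$ and $G\in L^\infty_{loc}([0,\infty),L^2\cap L^{p'})$. If
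\begin{equation}\label{eq:hyp}
\|w^{-1}F(t)\|_2+|\langle\psi_0,\eta(t)\rangle|\le\kappa\|w\eta(t)\|_2\qquad\text{for all }t\ge0,
\end{equation}
then
\begin{gather}
\|\eta(t)\|_p\lesssim B(t):=t^{-\beta_p}\|\eta(0)\|_{p'}+\int_0^t(t-s)^{-\beta_p}\|G(s)\|_{p'}\,ds,\label{eq:lin1}\\
\|w\eta\|_{L^{p'}((0,\infty),L^2)}\lesssim\|\eta(0)\|_{p'}+\int_0^\infty\|G(s)\|_{p'}\,ds.\label{eq:lin2}
\end{gather}
\end{theorem}

\noindent{\bf Proof:} Both $\psi_0$ and $w$ lie in $L^2\cap L^\infty$. So for $\kappa$ small, independently of $p$, \eqref{eq:hyp} implies $\|w\eta\|_2\le2\|wP_c\eta\|_2$ and $\|\eta\|_p\le2\|P_c\eta\|_p$. We estimate these two norms from the formula
\begin{equation}\label{eq:duh}
P_c\eta(t)=U(t)\eta(0)-i\int_0^tU(t-s)\big(F(s)+G(s)\big)\,ds.
\end{equation}

Put
$$y(t)=\|w\eta(t)\|_2,\qquad y_0(t)=M[\eta(0)](t)+\int_0^tM[G(s)](t-s)\,ds,\qquad k_1=2\kappa k,$$
and take $\kappa$ so small that $\int_0^\infty k_1\le1/2$. By \eqref{eq:duh}, \eqref{eq:local} and \eqref{eq:hyp}, we have $y\le2y_0+k_1*y$. Since $y$ is locally bounded, iteration gives
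\begin{equation}\label{eq:y}
y\le2(y_0+K*y_0),\qquad K=\sum_{n\ge1}k_1^{*n},\qquad\int_0^\infty K\le1.
\end{equation}
Now \eqref{eq:lin2} follows from \eqref{eq:M1} and the inequalities of Young and Minkowski.

To prove \eqref{eq:lin1}, take $\phi\in L^2\cap L^{p'}$ with $\|\phi\|_{p'}=1$. As $H$ is real, $\int\phi\,U(t)f\,dx=\int f\,U(t)\phi\,dx$, and this is at most $\|w^{-1}f\|_2\,M\phi(t)$ in modulus. We use this for $F$ in \eqref{eq:duh}, and the $L^{p'}\to L^p$ bound for $\eta(0)$ and $G$:
$$\Big|\int\phi\,P_c\eta(t)\,dx\Big|\lesssim B(t)+(M\phi*y)(t).$$
By \eqref{eq:M2} and Fubini's theorem, $M\phi*y_0\lesssim B$. So \eqref{eq:y} gives $M\phi*y\lesssim B+K*B$.

It remains to see that $K*B\lesssim B$. We have $t\,k_1^{*n}=n\,(tk_1)*k_1^{*(n-1)}\lesssim n2^{-n}$, so $tK(t)$ is bounded. The elementary inequality \eqref{eq:conv} then gives $K*t^{-\beta_p}\lesssim t^{-\beta_p}$, and $K*B\lesssim B$ follows by Fubini's theorem. Taking the supremum over $\phi$ proves \eqref{eq:lin1}. $\Box$

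\begin{thebibliography}{99}

\bibitem{caz} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, American Mathematical Society, 2003.

\bibitem{eg} M. B. Erdo\u gan and W. R. Green, A weighted dispersive estimate for Schr\"odinger operators in dimension two, {\it Comm. Math. Phys.} 319 (2013), 791--811. arXiv:1202.0050.

\bibitem{fol} G. B. Folland, {\it Real Analysis}, 2nd edition, Wiley, 1999.

\bibitem{gnt} S. Gustafson, K. Nakanishi and T.-P. Tsai, Asymptotic stability and completeness in the energy space for nonlinear Schr\"odinger equations with small solitary waves, {\it Int. Math. Res. Not.} 2004, no. 66, 3559--3584.

\bibitem{kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, {\it Math. Ann.} 162 (1966), 258--279.

\bibitem{km} E. Kirr and \"O. M{\i}zrak, Asymptotic stability of ground states in 3D nonlinear Schr\"odinger equation including subcritical cases, {\it J. Funct. Anal.} 257 (2009), 3691--3747.

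\bibitem{kz1} E. Kirr and A. Zarnescu, On the asymptotic stability of bound states in 2D cubic Schr\"odinger equation, {\it Comm. Math. Phys.} 272 (2007), 443--468.

\bibitem{kz2} E. Kirr and A. Zarnescu, Asymptotic stability of ground states in 2D nonlinear Schr\"odinger equation including subcritical cases, {\it J. Differential Equations} 247 (2009), 710--735. arXiv:0805.3888.

\bibitem{miz} T. Mizumachi, Asymptotic stability of small solitons for 2D nonlinear Schr\"odinger equations with potential, {\it J. Math. Kyoto Univ.} 47 (2007), 599--620.

\bibitem{mur} M. Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, {\it J. Funct. Anal.} 49 (1982), 10--56.

\bibitem{pw} C.-A. Pillet and C. E. Wayne, Invariant manifolds for a class of dispersive, Hamiltonian, partial differential equations, {\it J. Differential Equations} 141 (1997), 310--326.

\bibitem{sch} W. Schlag, Dispersive estimates for Schr\"odinger operators in dimension two, {\it Comm. Math. Phys.} 257 (2005), 87--117. arXiv:math/0405437.

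\bibitem{sch2} W. Schlag, Dispersive estimates for Schr\"odinger operators: a survey, arXiv:math/0501037.

\bibitem{sw} A. Soffer and M. I. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, {\it Comm. Math. Phys.} 133 (1990), 119--146.

\bibitem{str} W. A. Strauss, Nonlinear scattering theory at low energy, {\it J. Funct. Anal.} 41 (1981), 110--133.

\bibitem{zyg} A. Zygmund, {\it Trigonometric Series}, Vol. II, 2nd edition, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
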